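\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mtilde}{\widetilde{\mathcal M}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

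\title{A rigid divisor on the moduli space of curves of genus $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hyperplane sections of K3 surfaces of degree $20$ containing a line form a rigid divisor in $\Mbar_{11}$, which spans an extremal ray of the pseudoeffective cone. It follows that the Brill--Noether class of genus $11$ is not extremal, although its slope is the least possible. Moreover, we identify the smallest face of the cone containing this class and show that it has dimension $5$.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the birational geometry of $\Mbar_g$ is encoded in its cone of effective divisors. Harris and Mumford \cite{HMu} and Eisenbud and Harris \cite{EH} used the Brill--Noether divisors to prove that $\Mbar_g$ is of general type for $g\geq 24$. Harris and Morrison \cite{HMo} then conjectured that these divisors minimize the slope, which for a class $a\lambda-\sum b_i\delta_i$ we take to be $a/b_0$. The conjecture holds for $g\leq 9$ and for $g=11$ (see \cite{Tan}), and Farkas and Popa \cite{FP} disproved it for $g=10$.

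Slopes have been studied extensively since then, most recently in \cite{BG} and \cite{Far}. Less is known about extremal rays. Rulla \cite{Rul} determined the cone of $\Mbar_3$. With marked points there can be infinitely many extremal rays \cite{CC}, and the cone is not polyhedral for $g\geq 2$ and at least two markings \cite{Mul}. Without marked points, the known rigid divisors outside the boundary occur in genus at most $10$, the last one being the K3 divisor of \cite{FP}; see the survey \cite{CFM}. In genus $11$ the pattern breaks down, because the Brill--Noether divisors move. Their classes are multiples of
\[
\beta:=7\lambda-\delta_0-5\delta_1-9\delta_2-12\delta_3-14\delta_4-15\delta_5,
\]
and Farkas and Popa deduced from Mukai's fibration \cite{Muk1} over the moduli space of K3 surfaces that the divisors of slope $7$ define a map with $19$-dimensional image. This leaves two questions: whether $\beta$ is nevertheless extremal, and whether $\Mbar_{11}$ has any rigid divisor outside the boundary.

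The aim of this paper is to answer both. Let $\cD\subset\Mbar_{11}$ be the closure of the locus of smooth hyperplane sections of K3 surfaces of degree $20$ in $\PP^{11}$ which contain a line. We prove in Theorem~\ref{thm:rigid} that $\cD$ is a rigid prime divisor, that it spans an extremal ray of the pseudoeffective cone, and that
\[
[\cD]=m\beta-4\delta_2-k_3\delta_3-k_4\delta_4-k_5\delta_5
\]
with $m>0$ and $k_3,k_4,k_5\geq 0$. To our knowledge, this is the first extremal divisor outside the boundary of $\Mbar_g$ for any $g\geq 11$. In particular $\beta$ is not extremal. Theorem~\ref{thm:face} shows that it lies in the relative interior of a $5$-dimensional face of the $7$-dimensional cone. We do not compute $m,k_3,k_4,k_5$, and our results fall short of deciding the main open problem on this cone, namely whether it is polyhedral.

The approach is to study Mukai's fibration on the stack of curves with $A_r$-singularities. There the divisor $\Delta_2$ is replaced by curves of genus $9$ with a line attached at an $A_5$-singularity, as happens in genus $4$ in \cite{Fed}. Since this line lies on the K3 surface, $\cD$ and $\Delta_2$ lie over the same divisor of the base, and this makes $\cD$ negative on the fibers.

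\subsection*{Outline of the paper}

Section~\ref{sec:1} is dedicated to K3 surfaces containing a line. Using the Lagrangian Grassmannian, we prove that the map from their hyperplane sections to the stack of curves is generically \'etale, so that $\cD$ is a divisor.

In Section~\ref{sec:2} we describe the stable limits of a curve with a separating $A_5$-singularity and compute the invariants of three pencils. One of them sweeps out $\cD$ and meets it negatively.

Section~\ref{sec:3} contains two independent results on the boundary: lower bounds for the coefficients $b_j$, and the fact that $\Delta_2,\dots,\Delta_5$ do not dominate the moduli space of K3 surfaces.

Finally, in Section~\ref{sec:4} we prove the two main theorems.

\section{K3 surfaces containing a line}\label{sec:1}

We work over $\CC$.

\begin{definition}
A reduced connected projective curve is \emph{$A_r$-stable} if its dualizing sheaf is ample and its singularities have the form $y^2=x^{h+1}$ with $h\leq r$.
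\end{definition}

The $A_r$-stable curves of genus $g$ form a smooth algebraic stack $\Mtilde^r_g$ \cite[Section 2]{Per}. For $r\geq 2$ it contains as open substacks both $\Mbar_g$ and the stack $\Mbar_g^{\rm ps}$ of pseudostable curves, which have nodes and cusps but no elliptic tails. We only need $g=11$ and $r=5$.

The following computation is standard; see \cite{Bea} for smooth curves.

\begin{lemma}\label{lem:tangent}
Let $S$ be a K3 surface and $C\subset S$ a reduced curve with $C^2=20$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\HH^1(S,T_S(-C))=0$;
\item[(ii)] $C$ has no nonzero vector fields, and the map from first-order deformations of $(S,C)$ to first-order deformations of $C$ is injective.
\end{enumerate}
If they hold, the map in {\rm(ii)} is bijective.
\end{lemma}

\begin{proof}
The two deformation spaces are the first hypercohomology groups of the complexes $T_S\to\cO_C(C)$ and $T_S|_C\to\cO_C(C)$, placed in degrees $0$ and $1$. The first complex surjects onto the second with kernel $T_S(-C)$. As $\HH^0(T_S)=0$, we get an exact sequence
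\begin{multline*}
0\to\operatorname{Hom}(\Omega_C,\cO_C)\to\HH^1(T_S(-C))\to\operatorname{Def}(S,C)\\
\to\operatorname{Ext}^1(\Omega_C,\cO_C)\to\HH^2(T_S(-C)).
\end{multline*}
This proves the equivalence. Riemann--Roch gives $\chi(T_S(-C))=C^2-20=0$, so (i) implies $\HH^2(T_S(-C))=0$.
\end{proof}

Let $F$ be the coarse moduli space of K3 surfaces $S$ with a primitive nef line bundle $L$ such that $L^2=20$. It is irreducible of dimension $19$.

\begin{definition}
We denote by $U\subset F$ the open subset where $L$ is very ample, $\operatorname{Aut}(S,L)$ is trivial and $\HH^1(T_S\otimes L^{-1})=0$. We denote by $N\subset F$ the locus where there is a class $R\in\operatorname{Pic}(S)$ with $R^2=-2$ and $R\cdot L=1$.
\end{definition}

The lattice spanned by $L$ and $R$ has discriminant $-41$, hence it is saturated. Therefore $N$ is a prime Noether--Lefschetz divisor (see \cite{OG}), and this lattice is the Picard group of its very general point.

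\begin{proposition}\label{prop:lines}
A general point $(S,L)$ of $N$ belongs to $U$. Moreover, $|L|$ contains a curve $C_0=C'\cup R$, where $R$ is a line and $C'$ is a smooth curve of genus $9$ meeting $R$ at a single point $p$ with multiplicity $3$.
\end{proposition}

\begin{proof}
Suppose first that $\operatorname{Pic}(S)=\ZZ L\oplus\ZZ R$. For every class $D$, the integer $(D\cdot L)^2-20D^2$ is divisible by $41$. Thus $(D\cdot L,D^2)$ is never $(0,-2)$, $(1,0)$ or $(2,0)$, and $L$ is very ample by Saint-Donat's criterion \cite{SD}. An automorphism of $(S,L)$ sends $L-20R$ to $\pm(L-20R)$. The sign is $+$, since otherwise $R$ would be sent to $L/10-R$. For a very general point of $N$ the automorphism acts as $\pm1$ on the transcendental lattice. This sign is also $+$, because the action on the discriminant group $\ZZ/41$ is trivial. Hence $\operatorname{Aut}(S,L)$ is trivial.

For the vanishing we specialize to a reducible curve, as Mori and Mukai do in \cite{MM}. Let $\Sigma\subset\PP^{13}$ be the Lagrangian Grassmannian of $\CC^6$, that is, the closure of the set of points $(1,A,\operatorname{adj}A,\det A)$ with $A$ a symmetric $3\times3$ matrix. By \cite{Muk2}, a general curve of genus $9$ is the transversal intersection of $\Sigma$ with a $\PP^8$.

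The scalar matrices define a twisted cubic $R\subset\Sigma$. Let $\Pi\simeq\PP^3$ be its span. We have $\Sigma\cap\Pi=R$ as schemes. Indeed, this is clear on the chart where the first coordinate does not vanish, and the translates of this chart under the subgroup $\mathrm{SL}_2\subset\mathrm{Sp}_6$ preserving $R$ cover $\Pi$. Hence the linear forms vanishing on $\Pi$ generate the twisted conormal bundle of $R$ in $\Sigma$. This bundle has rank $5$, so four general such forms are independent at every point of $R$. By Bertini's theorem and adjunction, a general $\PP^9$ containing $\Pi$ cuts on $\Sigma$ a smooth K3 surface $S\supset R$.

Let $p_1,p_2,p_3\in R$ be the points $0$, $\mathrm{Id}$ and $\infty$. The group $\mathrm{Sp}_6$ acts transitively on triples of pairwise transverse Lagrangians. Therefore a general point of $\cM_{9,3}$ has the form $(C',p_1,p_2,p_3)$, where $C'=\Sigma\cap\Lambda$ and $\Lambda$ is a general $\PP^8$ through $p_1,p_2,p_3$. The span of $\Lambda$ and $\Pi$ is a general $\PP^9$ containing $\Pi$. We obtain a K3 surface $S$ on which $C'$ and $R$ meet transversally at $p_1,p_2,p_3$.

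Let $\mathcal Q$ be the stack of all such configurations $(S,C',R,p_1,p_2,p_3)$ on K3 surfaces. The deformations of $S$ preserving two independent divisor classes form a smooth germ of dimension $18$. Moreover $\HH^1(\cO_S(C'))=\HH^1(\cO_S(R))=0$ and $\dim|C'|=9$. Thus $\mathcal Q$ is smooth of dimension $27=\dim\cM_{9,3}$. It follows that the configurations constructed above are dense in a component $\mathcal Q_0$ of $\mathcal Q$, and that $\mathcal Q_0\to\cM_{9,3}$ is generically \'etale. Setting $L=\cO_S(C'+R)$, we get a dominant map $\mathcal Q_0\to N$.

Take a general point of $\mathcal Q_0$ and let $C=C'\cup R$. A first-order deformation of $(S,C)$ which is trivial on $C$ is a tangent vector to $\mathcal Q_0$ with zero image in $\cM_{9,3}$, so it vanishes. As $C$ is stable, Lemma~\ref{lem:tangent} gives $\HH^1(T_S\otimes L^{-1})=0$.

Finally, choose $p\in R$. Since $S\cap\Pi=R$, the osculating plane of $R$ at $p$ meets $S\subset\PP^9$ in the curvilinear scheme $3p\subset R$. A general hyperplane through this plane cuts a curve which does not contain $R$, is smooth at $p$, and is smooth elsewhere by Bertini's theorem. Its union with $R$ is the required curve $C_0$.
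\end{proof}

The variety $U$ is smooth, and the linear systems $|L|$ are the fibers of a smooth projective morphism $\pi\colon P\to U$. Let $P'\subset P$ be the open subset of $A_5$-stable curves. It contains $[C_0]$, because $p$ is an $A_5$-singularity and $\omega_{C_0}=L|_{C_0}$. By Lemma~\ref{lem:tangent}, the forgetful morphism
\[
\mu\colon P'\longrightarrow\Mtilde^5_{11}
\]
is \'etale, and the curves in its image have finite automorphism groups. Mukai's theorem \cite{Muk1} states that a general curve of genus $11$ lies on a unique polarized K3 surface of degree $20$, that is, $\mu$ is birational. From now on we regard $\CC(U)$ as a subfield of the function field of $\Mbar_{11}$.

\begin{corollary}\label{cor:divisor}
The locus $\cD$ is a prime divisor of $\Mbar_{11}$.
\end{corollary}

\begin{proof}
It is the closure of the image under the \'etale morphism $\mu$ of the smooth curves in the prime divisor $\pi^{-1}(N\cap U)$.
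\end{proof}

\section{Pencils and stable limits}\label{sec:2}

Fix a general point $(S,L)$ of $N$, a curve $C_0=C'\cup R$ as in Proposition~\ref{prop:lines}, and a function $\varphi\in\CC(U)$ which is a local equation of $N$ at $(S,L)$. The goal of this section is to compute the divisor of $\varphi$ along the stable model of a pencil through $C_0$.

The deformation space of a reduced curve is smooth over that of its singularities. Since $\mu$ is \'etale, there are analytic coordinates $(c_2,\dots,c_6,u)$ on $P$ centered at $[C_0]$, with $u\in\CC^{25}$, such that the universal curve near $p$ is
\begin{equation}\label{eq:versal}
y(y-x^3-c_2x-c_3)=c_4x^2+c_5x+c_6 .
\end{equation}
Here $R$ is the branch $y=0$ of the central fiber.

\begin{lemma}\label{lem:equation}
We have $\varphi=h_4c_4+h_5c_5+h_6c_6$, where the $h_i$ are holomorphic and $h_4(0)\neq0$.
\end{lemma}

\begin{proof}
Over the locus $c_4=c_5=c_6=0$ the branch $y=0$ persists, so $R$ deforms with the curve and the K3 surface contains a line. Hence $\varphi\in(c_4,c_5,c_6)$.

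A section $\sigma$ of $L$ defines a tangent vector to $|L|$ at $[C_0]$. In a suitable local trivialization of $L$, the values of $dc_6$ and $dc_5$ on this vector are the first two Taylor coefficients of $\sigma|_R$ at $p$. As $L$ is very ample, $dc_5$ and $dc_6$ are linearly independent on the tangent space to $|L|$. The differential $d\varphi$ vanishes on this space, and it is nonzero because $N$ is smooth at its general point. Thus it is not a combination of $dc_5$ and $dc_6$.
\end{proof}

We now perform stable reduction by a weighted blowup, following \cite{Has}. Let $B$ be a small polydisc with coordinates $(s,\gamma_2,\dots,\gamma_5,u)$, mapping to $P$ by
\[
c_i=s^i\gamma_i\quad(2\leq i\leq5),\qquad c_6=s^6 .
\]

\begin{lemma}\label{lem:chart}
The moduli map on $\{s\neq0\}$ extends to $\rho\colon B\to\Mbar_{11}$. In a neighborhood of $\rho(0)$ we have $\dv(\varphi)=\cD+4\Delta_2$.
\end{lemma}

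\begin{proof}
Pull back the universal curve to $B$ and blow up $(s,x,y)$ with weights $(1,1,3)$. The fiber over $(0,\gamma,u)$ becomes a chain $C'_u\cup T_\gamma\cup R$, where $T_\gamma$ is the completion of
\[
y(y-x^3-\gamma_2x-\gamma_3)=\gamma_4x^2+\gamma_5x+1
\]
and is attached at its two points at infinity. For small $\gamma$, it is a smooth curve of genus $2$. In the chart $s=xs'$, $y=x^3y'$ the family is
\[
y'(y'-1-\gamma_2s'^2-\gamma_3s'^3)=\gamma_4s'^4+\gamma_5s'^5+s'^6 .
\]
Near $s'=0$ we can solve for $y'$, so both attaching points are nodes with local equation $xs'=s$. Contracting $R$ gives a family of stable curves. This defines $\rho$ and shows that $\rho^*\Delta_2=\{s=0\}$.

We claim that $\rho$ has discrete fibers on $\{s=0\}$. The pointed curve $T_\gamma$ determines the sextic
\[
(x^3+\gamma_2x+\gamma_3)^2+4(\gamma_4x^2+\gamma_5x+1)
\]
up to rescaling $x$, hence it determines $\gamma$ up to the action of the sixth roots of unity. The curve over the point $(c,u)=(0,u)$ of $P$ has a separating $A_5$-singularity. Such a curve is determined by its two pointed components and by an isomorphism between the subschemes of length $3$ supported at the two points (see \cite{vdW} and \cite[Section 4]{Per}). The automorphism group of a pointed $\PP^1$ acts transitively on these isomorphisms, so the pointed curve $C'_u$ determines the whole curve. The fibers of $\mu$ are finite, and the claim follows.

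Therefore $\rho$ induces at $0$ a finite, hence surjective, map of smooth germs of dimension $30$. In particular, distinct prime divisors through $\rho(0)$ pull back to nonzero divisors without common components. By Lemma~\ref{lem:equation},
\[
\rho^*\varphi=s^4\,(h_4\gamma_4+sh_5\gamma_5+s^2h_6).
\]
The second factor is not divisible by $s$, and its zeros with $s\neq0$ lie over $N$. Thus the components of $\dv(\varphi)$ through $\rho(0)$ are $\cD$ and $\Delta_2$, and $\Delta_2$ has multiplicity $4$. The multiplicity of $\cD$ is $1$ because $\mu$ is \'etale and $\pi$ is smooth.
\end{proof}

\begin{proposition}\label{prop:pencils}
There are three families of maps $\Gamma_i\colon\PP^1\to\Mbar_{11}$, disjoint from $\Delta_3$, $\Delta_4$ and $\Delta_5$, with the following degrees.
\[
\begin{array}{c|ccccc}
 &\lambda&\delta_0&\delta_1&\delta_2&\cD\\ \hline
\Gamma_0&12&84&0&0&0\\
\Gamma_1&71&492&1&0&0\\
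\Gamma_2&69&474&0&1&-4
\end{array}
\]
The curves $\Gamma_0$ and $\Gamma_1$ pass through a general point of $\Mbar_{11}$, and the curves $\Gamma_2$ sweep out a dense subset of $\cD$. Moreover, given a nonzero $f\in\CC(U)$, the general $\Gamma_0$ and $\Gamma_1$ are disjoint from the support of $\dv(f)$.
\end{proposition}

\begin{proof}
The family \eqref{eq:versal} shows that $P'$ contains curves whose only singularity is a cusp. At such a curve, the sections of the very ample line bundle surject onto the deformation space $\cO/(x^2,y)$ of the cusp. Hence the locus of these curves is smooth over $U$, and a general surface in $U$ carries one.

Consider a general pencil on a general surface in $U$, a general pencil through a cuspidal curve on such a surface, and a general pencil through $C_0$ on $S$. In a very ample linear system on a surface, the members which are neither smooth nor $1$-nodal form a subset of codimension at least $2$. So all members of our pencils, except the prescribed ones, are nodal. Their dualizing sheaves are very ample, therefore they are stable and have no separating nodes. In each case the total space is the blowup of the K3 surface at $20$ points. Its relative dualizing sheaf has self-intersection $\kappa=60$, and a count of Euler characteristics shows that the Milnor numbers of the fibers add up to $84$.

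The first pencil is $\Gamma_0$, and the relation $12\lambda=\kappa+\sum\delta_i$ gives $\lambda=12$. In the other two, choose a coordinate $t$ such that the prescribed curve is at $t=0$ and a smooth curve is at $t=\infty$. We define $\Gamma_1$ and $\Gamma_2$ as the stable models after the base change $t=s^6$.

For $\Gamma_1$, the total space acquires the singularity $y^2-x^3=s^6$. The blowup of $(s,x,y)$ with weights $(1,2,3)$ introduces an elliptic tail with self-intersection $-1$ and discrepancy $-1$. Hence $\kappa=360-1$, $\delta_0=6\cdot82$ and $\delta_1=1$, which gives $\lambda=71$.

For $\Gamma_2$, the singularity is $y(y-x^3)=s^6$. The blowup with weights $(1,1,3)$ introduces a curve of genus $2$ with self-intersection $-2$ and discrepancy $-2$. The curve $R$ becomes a $(-1)$-curve and is contracted. Hence $\kappa=360-8+1$, $\delta_0=6\cdot79$ and $\delta_2=1$, which gives $\lambda=69$.

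The first two pencils pass through a general point of $P$ and the third through a general point of $\pi^{-1}(N\cap U)$. This proves the covering statements.

A nonzero $f\in\CC(U)$ is invertible near a general fiber of $\pi$. The first two pencils consist of pseudostable curves and $\mu$ is \'etale, so $f$ is invertible on $\Mbar_{11}^{\rm ps}$ near their images. Replacing elliptic tails with cusps defines a birational morphism $\Mbar_{11}\to\Mbar_{11}^{\rm ps}$ \cite{HH}. Therefore $f$ is invertible near $\Gamma_0$ and $\Gamma_1$. Taking $f=\varphi$ we get $\cD\cdot\Gamma_0=\cD\cdot\Gamma_1=0$.

On the third pencil, $c_6$ is a local parameter at $[C_0]$, because $p$ is not a base point. After extracting a sixth root $s$ of $c_6$, the functions $c_i/s^i$ with $i\leq5$ tend to $0$. Thus the stable limit is $\rho(0)$, where Lemma~\ref{lem:chart} applies. Near all the other points of $\Gamma_2$ we have $\dv(\varphi)=\cD$, since $\mu$ is \'etale. It follows that $(\cD+4\Delta_2)\cdot\Gamma_2=\dv(\varphi)\cdot\Gamma_2=0$.
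\end{proof}

\begin{remark}
The class $\beta$ has degree $0$ on all three curves. The corrections to $\lambda$ and $\delta$ at the two special fibers are instances of the characters of singularities studied in \cite{AFS}.
\end{remark}

\section{Preliminary results on the boundary}\label{sec:3}

We call an effective divisor on $\Mbar_{11}$ \emph{interior} if none of its components is a boundary divisor. We always write divisor classes as $a\lambda-\sum_{i=0}^5b_i\delta_i$.

\subsection{Curves covering the boundary divisors}

The cases $j=1,2$ of the next statement are in \cite[Theorem 1.1]{FP}. The other three are closely related to Jensen's work \cite{Jen1,Jen2} on pointed Brill--Noether divisors in low genus. We give a direct proof in the form we need.

\begin{proposition}\label{prop:bounds}
Every interior divisor satisfies
\[
b_j\geq 3j(j+3)\,b_0-\binom{j+1}{2}a\qquad(1\leq j\leq5).
\]
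\end{proposition}

\begin{proof}
Let $j\in\{3,4,5\}$. It is enough to find a family over $\PP^1$ of irreducible $1$-pointed stable curves of genus $j$, through a general point of $\cM_{j,1}$, with $\lambda=\binom{j+1}2$, $\delta_0=3j(j+3)$ and $\psi=1$. Indeed, attaching a fixed general curve of genus $11-j$ gives a curve through a general point of $\Delta_j$ with $\delta_j=-1$. An interior divisor has nonnegative degree on it, and this is the stated inequality.

Set $n=j-1$ and let $(d_2,\dots,d_n)$ be $(4)$, $(2,3)$ or $(2,2,2)$ respectively. Let $H$ be the space of tuples $f=(f_2,\dots,f_n)$ of forms of these degrees in $x_0,\dots,x_n$. A general canonical curve of genus $j$ is defined by such a tuple. The discriminant is irreducible with $1$-nodal general member. So the tuples which do not define a curve with at most one node, and no other singularity, form a closed subset $Z\subset H$ of codimension at least $2$. The curves outside $Z$ are irreducible, since their dualizing sheaves are very ample.

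Give $x_i$ weight $i$. Let $V\subset H$ be the subspace where all monomials of $f_k$ have weight at least $k$. Write $V=V_0\oplus V_+$, where $V_0$ is spanned by the monomials of weight exactly $k$ and $V_+$ by the others. Let $V_0^\circ\subset V_0$ be the open subset where $x_0^{d_k-1}x_k$ occurs in each $f_k$ and where the resulting solution $x_0=1$, $x_k=e_kx_1^k$ has all $e_k\neq0$. It contains the tuple $f_k=x_0^{d_k-2}(x_0x_k-x_1x_{k-1})$. For $f\in V^\circ:=V_0^\circ\times V_+$, the point $o=(1:0:\dots:0)$ is a smooth point of the zero locus of $f$, at which $x_i$ vanishes to order exactly $i$.

We claim that $Z\cap V^\circ$ has codimension at least $2$ in $V^\circ$ and that $V^\circ$ dominates $\cM_{j,1}$. Let $I$ be the space of pairs $(f,q)$ such that $q$ is a zero of $f$ with independent differentials $df_k$, and the linear forms have vanishing sequence $(0,1,\dots,n)$ at $q$. The projection $I\to H$ is smooth. The osculating flag makes $I$ a $\mathrm{GL}_{n+1}$-equivariant bundle over the flag variety. Let $I_0\supset V^\circ$ be its fiber over the standard flag.

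For $f\in I_0$, the part of $f_k$ of lowest weight $w$ must contain at least two monomials, as $f_k$ vanishes on the curve. If $w<k$, this forces $w=2$, or $w=3$ and $d_k=2$. In both cases there are exactly two monomials of weight $w$, and one of them is $x_0^{d_k-1}x_w$. Hence $f\in V^\circ$ if and only if $\partial f_k/\partial x_i$ vanishes at $o$ for all $i<k$. Let $G$ be the group of substitutions
\[
f_k\longmapsto f_k+\sum_{i<k}\alpha_{ki}\,x_0^{d_k-d_i}f_i .
\]
Gaussian elimination on the Jacobian matrix at $o$ shows that $G\times V^\circ\to I_0$ is an open immersion. Since $Z$ is invariant under $G$ and $\mathrm{GL}_{n+1}$, the claim follows.

Now let $\PP\to\PP^1$ be the projective bundle with fiber class $\eta$ whose coordinates $x_i$ have classes $\zeta-i\eta$. A section $f_k$ of $d_k\zeta-k\eta$ is a form in which a monomial of weight $w$ has as coefficient a binary form of degree $w-k$. Thus a tuple of such sections consists of a point of $V_0$ and a section of a globally generated vector bundle with fiber $V_+$. By the claim, a general tuple avoids $Z$. It defines a family of irreducible stable curves, with the section $o$, through a general point of $\cM_{j,1}$.

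By adjunction, the relative dualizing sheaf of this family has class $\zeta+\eta$. As $x_0$ does not vanish on the section, $\psi=1$. The Hodge bundle is $\bigoplus_{i=0}^n\cO(i+1)$, so $\lambda=\binom{j+1}2$. Finally $\zeta^{n+1}=\binom j2$, and
\[
\kappa=(\zeta+\eta)^2\prod_k(d_k\zeta-k\eta)=(2j-2)\Big(\binom j2+2-\sum_k\frac k{d_k}\Big)
\]
equals $18$, $36$, $60$ for $j=3,4,5$. Therefore $\delta_0=12\lambda-\kappa$ equals $54$, $84$, $120$, as required.
\end{proof}

\subsection{Stable limits of integral curves}

We use the usual comparison of dualizing sheaves for a contraction onto a Gorenstein curve; see for instance \cite{Smy} in genus $1$.

\begin{proposition}\label{prop:vertical}
For $2\leq j\leq5$, the valuation $\ord_{\Delta_j}$ is nontrivial on $\CC(U)$.
\end{proposition}

\begin{proof}
Suppose it is trivial. As $\pi$ is proper, the spectrum of the valuation ring maps to the generic fiber of $\pi$. The geometric generic K3 surface has Picard group $\ZZ L$. Hence the pullback $\cX$ of the universal curve is a Gorenstein family with geometrically integral special fiber, whose stable limit is the generic point of $\Delta_j$.

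After extending the valuation ring, there is a regular model $\cY$ with nodal special fiber and a birational morphism $\nu\colon\cY\to\cX$. The special fiber of $\cY$ is a tree of smooth curves. Two of them have genera $j$ and $11-j$, and the others are rational. Exactly one component is not contracted by $\nu$, and we take it as the root of the tree. Of the two irrational components, let $Y$ be one at maximal distance from the root. Then $Y$ is contracted, and its descendants are contracted rational curves. If $p\in Y$ is the node leading to the root, the path from $Y$ to the other irrational component starts at $p$. So $(Y,p)$ is a general pointed curve of genus $h\geq2$.

Write $\omega_{\cY}=\nu^*\omega_{\cX}(\sum_W n_WW)$, where $W$ runs over the components of the special fiber. Let $q\neq p$ be another node on $Y$, and let $W$ be the second component through $q$. On the rational subtree attached at $q$, the left side has degree $-1$ and the right side has degree $n_Y-n_W$. Restricting to $Y$ we therefore get
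\[
\omega_Y\Big(p+\sum q\Big)\simeq\cO_Y\Big(cp+\sum q\Big)
\]
for some integer $c$. Thus $\omega_Y\simeq\cO_Y((2h-2)p)$, which is impossible because $p$ is not a Weierstrass point.
\end{proof}

\section{The divisors of slope seven}\label{sec:4}

We denote by $\Eff$ the pseudoeffective cone of $\Mbar_{11}$. It is a closed convex cone containing no line. Recall that $\beta$ is effective and movable: the two distinct Brill--Noether divisors $\Mbar^1_{11,6}$ and $\Mbar^2_{11,9}$ have classes proportional to it \cite{EH,FP}.

\begin{lemma}\label{lem:slope}
Let $E$ be a nonzero interior divisor with $a=7b_0$. Then
\[
[E]=m\beta-\sum_{j=2}^5k_j\delta_j
\]
with $m>0$ and $k_j\geq0$.
\end{lemma}

\begin{proof}
Set $m=b_0$. For $a=7m$, Proposition~\ref{prop:bounds} reads $b_j\geq mj(11-j)/2$, and the right side is the coefficient $b_j$ of $m\beta$. Since the curves $\Gamma_1$ pass through a general point, we also have $0\leq E\cdot\Gamma_1=5m-b_1$. This gives the expression with $k_j\geq0$. If $m\leq0$, both $[E]$ and $-[E]$ would be effective, which is impossible.
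\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{thm:rigid}
The prime divisor $\cD$ has the following properties.
\begin{enumerate}
\item[(i)] Its class is $m\beta-4\delta_2-k_3\delta_3-k_4\delta_4-k_5\delta_5$, with $m>0$ and $k_3,k_4,k_5\geq0$.
\item[(ii)] It is rigid, that is, $h^0(\cO(n\cD))=1$ for every $n\geq1$, and it spans an extremal ray of $\Eff$.
\item[(iii)] It is the only prime interior divisor with $a=7b_0$ and $b_2\neq9b_0$.
\end{enumerate}
In particular $\beta$ does not span an extremal ray of $\Eff$, and $\Eff$ is not generated by $\beta$ and the boundary classes.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pencils} we have $\cD\cdot\Gamma_0=0$, so Lemma~\ref{lem:slope} applies to $\cD$. Any divisor $E$ as in that lemma satisfies $E\cdot\Gamma_2=-k_2$. For $E=\cD$ this gives $k_2=4$, which proves (i). A prime divisor $E\neq\cD$ does not contain the general $\Gamma_2$, so $E\cdot\Gamma_2\geq0$ and $k_2=0$. This proves (iii).

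Part (ii) follows from the negative covering curve as in \cite[Lemma 4.1]{CC}; we recall the argument. Every effective divisor has the form $c\cD+E'$, where $c\geq0$ and $E'$ is effective and does not contain $\cD$. Then $E'\cdot\Gamma_2\geq0$. If this divisor is linearly equivalent to $n\cD$, intersecting with $\Gamma_2$ gives $c\geq n$. Hence $(c-n)\cD+E'$ is effective and linearly trivial, so it is zero. Thus $\cD$ is rigid.

As $\Eff$ contains no line, the same decomposition passes to limits: every class in $\Eff$ equals $c[\cD]+e'$ with $c\geq0$, $e'\in\Eff$ and $e'\cdot\Gamma_2\geq0$. Suppose that $[\cD]=e_1+e_2$ with $e_i\in\Eff$, and write $e_i=c_i[\cD]+e_i'$. Intersecting with $\Gamma_2$ gives $c_1+c_2\geq1$. The relation $(c_1+c_2-1)[\cD]+e_1'+e_2'=0$ then forces $e_1'=e_2'=0$, so the ray of $[\cD]$ is extremal.

Finally, (i) writes $m\beta$ as a sum of non-proportional effective classes. It also shows that $[\cD]$ has a negative coordinate in the basis $\beta,\delta_0,\dots,\delta_5$.
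\end{proof}

\begin{theorem}\label{thm:face}
The smallest face of $\Eff$ containing $\beta$ is
\[
\Phi:=\Eff\cap\{a=7b_0,\ b_1=5b_0\},
\]
and it has dimension $5$. In contrast, $\beta$ spans an extremal ray of the closed cone of movable divisors.
\end{theorem}

\begin{proof}
The curves $\Gamma_0$ and $\Gamma_1$ have nonnegative degree on $\Eff$, and $\Phi$ is the subset where both degrees vanish. So $\Phi$ is a face, contained in the span of $\beta,\delta_2,\dots,\delta_5$. It contains $\beta+\varepsilon\delta_j$ for $\varepsilon\geq0$ and $2\leq j\leq5$. To prove that $\beta$ is in its relative interior and that its dimension is $5$, it is enough to show that $\beta-\varepsilon\delta_j$ is effective for some $\varepsilon>0$.

By Proposition~\ref{prop:vertical}, there is $f\in\CC(U)$ with $\ord_{\Delta_j}(f)>0$. By Proposition~\ref{prop:pencils}, no component of $\dv(f)$ meets the general $\Gamma_0$ or $\Gamma_1$. Hence
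\[
\dv(f)=E-E'+\sum_{i=2}^5n_i\Delta_i ,
\]
where $n_j>0$ and $E,E'$ are interior divisors, possibly zero, with $a=7b_0$. Lemma~\ref{lem:slope} gives $[E']=m\beta-\sum_i k_i\delta_i$ with $m\geq0$ and $k_i\geq0$. Therefore
\[
m\beta-n_j\delta_j=[E]+k_j\delta_j+\sum_{i\neq j}(k_i+n_i)\delta_i .
\]
The numbers $k_i+n_i$ are nonnegative by Lemma~\ref{lem:slope} applied to $E$. Thus $m\beta-n_j\delta_j$ is effective. This forces $m>0$, and we can take $\varepsilon=n_j/m$.

For the last statement, consider the degrees on $\Gamma_0$ and $\Gamma_1$ together with the four linear forms of Proposition~\ref{prop:bounds} for $2\leq j\leq5$. These six forms are linearly independent and vanish on $\beta$. They are nonnegative on interior divisors, hence on the closed movable cone. As this cone lies in a space of dimension $7$, the ray of $\beta$ is a face of it.
\end{proof}

\begin{remark}
The two theorems do not describe all the extremal rays of $\Phi$. Five of them are spanned by $\cD,\Delta_2,\dots,\Delta_5$, and we do not know whether there are others.
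\end{remark}

\begin{thebibliography}{Muk2}

\bibitem[AFS]{AFS} J.~Alper, M.~Fedorchuk and D.~I.~Smyth, \emph{Singularities with $\mathbb G_m$-action and the log minimal model program for $\overline{\mathcal M}_g$}, J. Reine Angew. Math. \textbf{721} (2016).

\bibitem[Bea]{Bea} A.~Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Univ. Torino, 2004.

\bibitem[BG]{BG} B.~Bakker and S.~Grushevsky, \emph{The asymptotic slopes of $\bar M_g$ and $\bar A_g$}, arXiv:2612.02343.

\bibitem[CC]{CC} D.~Chen and I.~Coskun, \emph{Extremal effective divisors on $\overline{\mathcal M}_{1,n}$}, Math. Ann. \textbf{359} (2014).

\bibitem[CFM]{CFM} D.~Chen, G.~Farkas and I.~Morrison, \emph{Effective divisors on moduli spaces of curves and abelian varieties}, A celebration of algebraic geometry, Clay Math. Proc. \textbf{18}, 2013.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq23$}, Invent. Math. \textbf{90} (1987).

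\bibitem[Far]{Far} G.~Farkas, \emph{Non-abelian Brill--Noether divisors and the Kodaira dimension of $\overline{\mathcal M}_{19}$ and $\overline{\mathcal M}_{20}$}, arXiv:2612.45211.

\bibitem[Fed]{Fed} M.~Fedorchuk, \emph{The final log canonical model of the moduli space of stable curves of genus $4$}, Int. Math. Res. Not. (2012).

\bibitem[FP]{FP} G.~Farkas and M.~Popa, \emph{Effective divisors on $\overline{\mathcal M}_g$, curves on K3 surfaces, and the slope conjecture}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem[Has]{Has} B.~Hassett, \emph{Local stable reduction of plane curve singularities}, J. Reine Angew. Math. \textbf{520} (2000).

\bibitem[HH]{HH} B.~Hassett and D.~Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[HMo]{HMo} J.~Harris and I.~Morrison, \emph{Slopes of effective divisors on the moduli space of stable curves}, Invent. Math. \textbf{99} (1990).

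\bibitem[HMu]{HMu} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982).

\bibitem[Jen1]{Jen1} D.~Jensen, \emph{Birational contractions of $\overline M_{3,1}$ and $\overline M_{4,1}$}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[Jen2]{Jen2} D.~Jensen, \emph{Rational fibrations of $\overline M_{5,1}$ and $\overline M_{6,1}$}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem[MM]{MM} S.~Mori and S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, 1983.

\bibitem[Muk1]{Muk1} S.~Mukai, \emph{Curves and K3 surfaces of genus eleven}, Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, 1996.

\bibitem[Muk2]{Muk2} S.~Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math. \textbf{172} (2010).

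\bibitem[Mul]{Mul} S.~Mullane, \emph{Non-polyhedral effective cones from the moduli space of pointed curves}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[OG]{OG} K.~G.~O'Grady, \emph{On the Picard group of the moduli space for K3 surfaces}, Duke Math. J. \textbf{53} (1986).

\bibitem[Per]{Per} M.~Pernice, \emph{The moduli stack of $A_r$-stable curves}, arXiv:2302.10877.

\bibitem[Rul]{Rul} W.~F.~Rulla, \emph{The birational geometry of $\overline M_3$ and $\overline M_{2,1}$}, Ph.D. thesis, University of Texas at Austin, 2001.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974).

\bibitem[Smy]{Smy} D.~I.~Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. \textbf{147} (2011).

\bibitem[Tan]{Tan} S.-L.~Tan, \emph{On the slopes of the moduli spaces of curves}, Internat. J. Math. \textbf{9} (1998).

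\bibitem[vdW]{vdW} F.~van der Wyck, \emph{Moduli of singular curves and crimping}, Ph.D. thesis, Harvard University, 2010.

\end{thebibliography}

\end{document}
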